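# Optimal Inversion of Normal-State Optical Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the electron-phonon spectral function can be recovered from the normal-state optical conductivity, and give a convergent procedure that reaches this accuracy. The full Kubo formula is used at temperature $T>0$, with no expansion in the coupling and no derivative of the data. Under a mild condition on the impurity scattering rate, data with error $\epsilon$ fix $\alpha^2F$, broadened by a Lorentzian of half-width $2\pi T$, to order $\epsilon$. They fix a transition temperature $T_c\le T$ to order $\epsilon^{T_c/T}$, apart from a logarithmic factor that we identify. No procedure can improve on this law. For the parameters reported for K$_3$C$_{60}$ at 25 K the exponent is 0.76.

---

The strongest evidence for a pairing mechanism is a measured interaction that reproduces $T_c$. Tunneling supplies such evidence for simple superconductors [1]. Infrared spectroscopy is an alternative when good junctions are unavailable, as Allen [2] and Farnworth and Timusk [3] showed for lead. Normal-state spectra are the easiest to interpret, but they are usually taken above $T_c$, where thermal smearing hides part of the information.

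Marsiglio, Startseva and Carbotte [4] analyzed K$_3$C$_{60}$ with the formula
$$\alpha^2F(\nu)\approx\frac1{2\pi}\frac{\omega_P^2}{4\pi}\frac{d^2}{d\nu^2}\Big[\nu\,{\rm Re}\frac1{\sigma(\nu)}\Big],\tag{1}$$
which holds at $T=0$ to first order in the coupling. Marsiglio [5] then gave an exact equation at $T=0$, which he solved by numerical iteration. At $T>0$ it is customary to invert the linear approximation of Shulga, Dolgov and Maksimov [6], by singular value decomposition [7], maximum entropy [8] or machine learning [9]. That approximation distorts the spectrum [8].

The closest earlier result is that of Shulga [10], who inverted the full Kubo formula exactly at the Matsubara frequencies. He found that errors grow quickly with frequency, and judged the return to the real axis impractical. To our knowledge, none of these methods comes with a bound on the error in $\alpha^2F$ or in $T_c$.

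Here we supply such bounds for the full nonlinear problem and show that they are optimal. We first prove that the exact conductivity is as sensitive to the spectrum as its linear approximation, up to constant factors. The proof yields an iteration that converges at any coupling strength. We then derive the error laws, show that Matsubara values with separate error bars cannot reach the law for $T_c$, and return to K$_3$C$_{60}$. Power laws of this kind are familiar in linear analytic continuation [11]. The new step is the reduction of the Kubo formula to such a problem without loss.

We use the finite-temperature form [6,12] of the model of Ref. [4],
$$\sigma(\nu)=\frac{\omega_P^2}{4\pi}\frac i\nu\int_{-\infty}^{\infty}d\omega\,\frac{f(\omega-\nu)-f(\omega)}{\nu+i/\tau-\Sigma(\omega)-\Sigma(\nu-\omega)},\tag{2}$$
where $f$ is the Fermi function. It describes a wide isotropic band with Born impurity scattering. Vertex corrections are omitted, so the transport and pairing spectral functions coincide.

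Energies are measured in units of $2\pi T$. We write $\omega=ix$ and $\nu=iy$, so that retarded functions are analytic in the right half-plane. Let $\gamma=1/\tau$, $x_n=n+\frac12$ for $n\ge0$, and $\langle y\rangle=1+|y|$. The pairing interaction and the spectrum are related by
$$\lambda(y)=\int_0^\infty d\Omega\,\frac{2\Omega\,\alpha^2F(\Omega)}{\Omega^2+y^2},\qquad \alpha^2F(\Omega)=\frac1\pi{\rm Im}\,\lambda(0^+-i\Omega).\tag{3}$$
Put $\omega+i/2\tau-\Sigma(\omega)=iZ(x)$. The usual digamma expression for $\Sigma$, written as a series, is
$$Z(x)=x+\frac\Gamma2-s(x),\qquad s(x)=\sum_{n\ge0}\lambda(x+x_n),\qquad\Gamma=\gamma+\lambda(0)+2s(\tfrac12).\tag{4}$$
In particular $Z(y+\frac12)-Z(y-\frac12)=1+\lambda(y)$.

Error bounds require some prior regularity. Fix $B,b>0$, $a\ge0$ and $0<\beta\le1$. We call a metal $(\alpha^2F,\gamma)\neq(0,0)$ *admissible* if $\alpha^2F\ge0$, $0\le\gamma\le B$,
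$$|\lambda(y)|\le\frac B{\langle y\rangle^2},\qquad|\lambda(y+d)-\lambda(y)|\le\frac{B\,d^\beta}{\langle y\rangle^2}\qquad({\rm Re}\,y\ge0,\ 0<d\le1),\tag{5}$$
and
$$a+\gamma+\lambda(0)-\Lambda\ge b,\qquad\Lambda=\sup_{{\rm Re}\,y=0}{\rm Re}\,\lambda(y).\tag{6}$$
The admissible metals form a convex set, and $B$ need not be small. Finite sums of damped phonon modes obey (5) with $\beta=1$. By the Plemelj-Privalov theorem, so does any spectrum of bounded support that vanishes at $\Omega=0$ and is Hölder continuous, with $\beta<1$ its Hölder exponent.

Condition (6) can always be met by increasing $a$. The sharp results are for $a=0$, which in ordinary units means
$$1/\tau>2\pi T\,[\Lambda-\lambda(0)].\tag{7}$$
Any nonzero impurity rate satisfies (7) at low enough temperature. Below, $C$ denotes constants that depend only on $B,b,a,\beta$ and on any subscripts shown.

We first locate the region where the denominator in (2) cannot vanish. For real $u$ and $p=0$ or $\frac12$,
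$${\rm Re}\,s(p+iu)=\int_0^\infty d\Omega\,\alpha^2F(\Omega)\,[\ell_p(u+\Omega)-\ell_p(u-\Omega)],$$
where $\ell_0(v)=\frac\pi2\tanh\pi v$ and $\ell_{1/2}(v)=\frac\pi2\coth\pi v-\frac1{2v}$. Both functions are odd, and concave for $v>0$, so the bracket is largest at $u=0$. By the maximum principle, ${\rm Re}\,s(x)\le s(p)$ for ${\rm Re}\,x\ge p$.

The case $p=0$ gives ${\rm Re}[Z(x)+Z(x')]\ge\Gamma-2s(0)$ when ${\rm Re}\,x,{\rm Re}\,x'\ge0$. This lower bound equals $\gamma+2\pi\int d\Omega\,\alpha^2F\,(\coth\pi\Omega-\tanh\pi\Omega)>0$.

The case $p=\frac12$ can be extended to the left with $s(x)=s(x+1)+\lambda(x+\frac12)$. The maximum principle in the strip $|{\rm Re}\,x|\le\frac12$ then gives ${\rm Re}\,s(x)\le s(\frac12)+\Lambda\max(\frac12-{\rm Re}\,x,0)$. Hence
$${\rm Re}[\Gamma-s(x)-s(x')]\ge b-a\qquad\text{if }{\rm Re}\,x,\ {\rm Re}\,x'\ge-\tfrac12\text{ and }{\rm Re}(x+x')\ge0.\tag{8}$$
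Summing (5) also gives, for ${\rm Re}\,x\ge-\frac12$,
$$|s(x)|\le C/\langle x\rangle,\qquad|s(x+d)-s(x)|\le C d^\beta/\langle x\rangle.\tag{9}$$

Next we allow the contour in (2) to move. The Fermi factors become $\kappa(x)=[\tan\pi x+\tan\pi(y-x)]/2i$. For ${\rm Re}\,y\ge0$, an analytic function $\varphi$, and a line ${\rm Re}\,x=p\ge0$ that avoids the poles, define
$$\begin{aligned}\mathcal S_y[\varphi]={}&\int_{p-i\infty}^{p+i\infty}\kappa\,\varphi\,dx+\sum_{x_n<p}\varphi(x_n)\\&+\sum_{x_n<{\rm Re}\,y-p}\varphi(y-x_n)-\sum_{x_n<p-{\rm Re}\,y}\varphi(y+x_n).\end{aligned}\tag{10}$$
By the residue theorem this is independent of $p$, and therefore analytic in $y$. It is unchanged by $\varphi(x)\to\varphi(y-x)$, and $\mathcal S_y[1]=y$. Since $\kappa$ has period one in $y$,
$$\mathcal S_{y+1}[\varphi]-\mathcal S_y[\varphi]=\varphi(y+\tfrac12).\tag{11}$$

Suppose the line is at a distance at least $d$ from the poles, and let $u={\rm Im}\,x$, $v={\rm Im}\,y$. From $|\tan\pi x-i\,{\rm sgn}\,u|=e^{-\pi|u|}/|\cos\pi x|$ we obtain
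$$|\kappa|\le\chi(u)+\frac{e^{-|u|}}{d+|u|}+\frac{e^{-|u-v|}}{d+|u-v|},\tag{12}$$
where $\chi$ is one between $0$ and $v$ and zero elsewhere. One of the choices $p=0,\frac14$ always has $p\le{\rm Re}\,y$ and $d\ge\frac18$. Thus $|\mathcal S_y[\varphi]|\le C\langle y\rangle\sup|\varphi|$, with the supremum over $0\le{\rm Re}\,x\le{\rm Re}\,y$.

Equation (2) is the case ${\rm Re}\,y=p=0$ of
$$J(y)\equiv\frac{4\pi y\,\sigma(iy)}{\omega_P^2}=\mathcal S_y\Big[\frac1{Z(x)+Z(y-x)}\Big].\tag{13}$$
The denominator stays away from zero and differs from $y$ by a bounded amount. So $J$ is bounded and analytic in the right half-plane, and is the Poisson integral of its real-frequency values.

Our data are a function $J_{\rm obs}$ with $|J_{\rm obs}-J|\le\epsilon$ at all real frequencies, where $\epsilon>0$. The noise need not be smooth. Relative errors in $\sigma$ or $\omega_P^2$ contribute proportionally to $\epsilon$. The Poisson integral extends $J_{\rm obs}$ to the half-plane with the same error.

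At a positive integer $y=m$ the kernel $\kappa$ vanishes. With $Z_n=Z(x_n)\ge x_n$,
$$J(m)=\sum_{n=0}^{m-1}\frac1{Z_n+Z_{m-1-n}}.\tag{14}$$
Shulga's inversion [10] solves this triangular system:
$$Z_0=\frac1{2J(1)},\qquad Z_{m-1}=-Z_0+2\Big[J(m)-\sum_{n=1}^{m-2}\frac1{Z_n+Z_{m-1-n}}\Big]^{-1}\quad(m\ge2).\tag{15}$$
For fixed $N$, the denominators needed to reach $Z_N$ are bounded away from zero on the admissible set. For small $\epsilon$ the data therefore give $Z_0,\dots,Z_N$ to within $C_N\epsilon$.

To go beyond these discrete values, introduce $\Phi(y)=\mathcal S_y[Z]$, which is affine in $\alpha^2F$ and $\gamma$. By (4) and (11),
$$1+\lambda(y)=\Phi(y+1)-2\Phi(y)+\Phi(y-1)\qquad({\rm Re}\,y\ge1).\tag{16}$$
To first order in the coupling, (13) gives $\Phi=y^2/2J$, the linear approximation of Refs. [2,6]. If we insert this in (16) and let the step $2\pi T$ tend to zero, we recover Eq. (1). The task is thus to obtain $\Phi$ from $J$ at arbitrary coupling.

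Consider two admissible metals, the second marked by a tilde, and put
$$h=\tilde Z-Z,\qquad H=\tilde\Phi-\Phi=\mathcal S_y[h],\qquad\delta\lambda=\tilde\lambda-\lambda,\qquad e_N=\max_{n\le N}|h(x_n)|.$$
We also need
$$R(y)=Z(y+\tfrac12)+Z(-\tfrac12),\qquad\|H\|=\sup_{{\rm Re}\,y=a}\frac{|H(y)|}{|1+y|^2}.$$

**Central estimate.** *For every $\eta>0$ there are $N$ and $C_\eta$ such that all admissible pairs obey*
$$\big\|H-\tfrac12R\tilde R\,(J-\tilde J)\big\|\le\eta\|H\|+C_\eta\,e_N.\tag{17}$$

The idea is to push the contour past the pole at $x=y+\frac12$ and isolate its contribution. That pole lies exactly on the boundary of the domain of $Z(y-x)$, so a regularization is needed.

The function $h$ is bounded, so the maximum principle applies to $H/(1+y)^2$. Equation (11) then gives
$$|h(x)|\le C\|H\|\langle x\rangle^2\qquad({\rm Re}\,x\ge a+\tfrac12).\tag{18}$$
Fix ${\rm Re}\,y=a$. For $0\le d\le\frac14$ let $p_d=a+\frac12+d$, and in the strip $0\le{\rm Re}\,x\le p_d$ define
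$$D_d(x)=y+\Gamma-s(x)-s(y-x+d),\qquad k_d=\frac1{D_d\tilde D_d},\qquad k_*=\frac1{(y+\Gamma)(y+\tilde\Gamma)}.$$
By (8), ${\rm Re}\,D_d\ge b$, so $|D_d|$ lies between $\langle y\rangle/C$ and $C\langle y\rangle$. The same holds for $y+\Gamma$ and for $R=D_0(y+\frac12)$. With $q(x)=\langle x\rangle^{-1}+\langle y-x\rangle^{-1}$, Eq. (9) gives
$$|k_d-k_*|\le\frac{Cq}{\langle y\rangle^3},\qquad|k_d-k_{d'}|\le\frac{C|d-d'|^\beta q}{\langle y\rangle^3},\tag{19}$$
the second bound holding in the narrower strip.

For all sufficiently small $d>0$, the line $p_d$ is at a distance at least $d$ from the poles of $\kappa$. On this line the sums in (10) contain only the point $y+\frac12$ and points $x_n$ with $n\le a+1$. Take $N\ge a+1$ and write $M=\|H\|+e_N$. If $g$ is analytic with $|g|\le q$ in the strip, (12) and (18) give
$$|\mathcal S_y[hg]|\le CM\langle y\rangle^2\ln(\langle y\rangle/d).\tag{20}$$
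The term $\chi$ in (12) produces the logarithm of $\langle y\rangle$, and the other two produce that of $1/d$.

By the reflection symmetry of $\mathcal S_y$, we have $J-\tilde J=2\mathcal S_y[hk_0]$. Writing $\bar k_d=k_d(y+\frac12)$, so that $\bar k_0=1/R\tilde R$, we obtain
$$\tfrac12(J-\tilde J)-\frac H{R\tilde R}=\mathcal S_y[h(k_0-k_d)]+(\bar k_d-\bar k_0)H+\mathcal S_y[h(k_d-\bar k_d)].\tag{21}$$

In the first term, expand $k_0-k_d=\sum_{j\ge1}(k_{d_j}-k_{2d_j})$ with $d_j=2^{-j}d$. The series converges uniformly for $0\le{\rm Re}\,x\le p_0$. Evaluate the $j$th term on its own line $p_{d_j}$. By (19) and (20) the sum is at most
$$CM\sum_{j\ge1}d_j^\beta\,\frac{\ln(\langle y\rangle/d_j)}{\langle y\rangle}\le CMd^\beta\ln(1/d).$$
The second term is at most $CMd^\beta$. We fix $d$ to make both as small a multiple of $M$ as we wish.

In the third term, write $k_d-\bar k_d=(k_d-k_*)-(\bar k_d-k_*)$. Equations (19) and (20) bound it by $CM\ln(\langle y\rangle/d)/\langle y\rangle$. This is equally small for $|y|$ above some $Y$. For $|y|\le Y$ we use the fact that $k_d-\bar k_d$ vanishes at $x=y+\frac12$. That point drops out of (10), and the third term is at most
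$$Ce_N+C_{d,Y}\int du\,e^{-|u|}\,|h(p_d+iu)|.\tag{22}$$

This integral involves $h$ only strictly inside the half-plane (18), where it can be interpolated. For distinct nodes $w_n>0$ let $P_N(w)=\prod_n(w-w_n)/(w+w_n)$. If $G$ is analytic and $O(\langle w\rangle^{-2})$ in the right half-plane, Cauchy's theorem for $G/P_N$ gives
$$G(w)=\sum_n\frac{P_N(w)\,G(w_n)}{(w-w_n)P_N'(w_n)}+\frac{P_N(w)}{2\pi}\int\frac{G(iu)\,du}{P_N(iu)(w-iu)}.\tag{23}$$
Apply this to $G(w)=h(w+a+\frac12)/(1+w)^4$, with $w_n=n-a$ for $a<n\le N$. Since $|P_N(iu)|=1$, on ${\rm Re}\,w=d$ we get
$$|G(w)|\le C_Ne_N+C\|H\|\,|P_N(w)|/d.$$
Now $|P_N|\le1$, and $P_N\to0$ locally uniformly in the open half-plane because $\sum1/w_n$ diverges. By dominated convergence, the coefficient of $\|H\|$ in (22) tends to zero as $N\to\infty$. Choosing $d$, then $Y$, then $N$, and multiplying (21) by $R\tilde R$, proves (17).

**Result 1 (stability).** *If two admissible metals have $|J-\tilde J|\le\epsilon$ at real frequencies, then*
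$$\|H\|\le C\epsilon,\qquad|\delta\lambda(y)|\le C\epsilon\langle y\rangle^2\quad({\rm Re}\,y\ge1+a).\tag{24}$$
*For $a=0$ there is also the converse*
$$\sup|J-\tilde J|\le C\|H\|\le C'\sup_{{\rm Re}\,x\ge1/2}|h(x)|.\tag{25}$$

Indeed, the difference of the two equations (14) is
$$J(m)-\tilde J(m)=\sum_{n=0}^{m-1}\frac{2h(x_n)}{(Z_n+Z_{m-1-n})(\tilde Z_n+\tilde Z_{m-1-n})}.\tag{26}$$
The denominators lie between $m^2$ and $Cm^2$, so $e_N\le C_N\epsilon$ by induction. Equation (17) with $\eta=\frac12$ gives the first bound in (24), and (16) gives the second. For $a=0$, (18) gives $e_N\le C_N\|H\|$, and (17) yields the first inequality in (25). The second follows from (10) and (12) with $p=\frac34$.

The function $\pi^{-1}{\rm Im}\,\lambda(1-i\Omega)$ is the odd extension of $\alpha^2F$ convolved with a Lorentzian of half-width $2\pi T$. Under condition (7), this broadened spectrum is therefore determined to order $\epsilon$ on any bounded frequency range, at any coupling.

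Estimate (17) also tells us how to carry out the inversion. Compute $Z_0,\dots,Z_N$ from the data by (15). Let $\mathcal A$ be the convex set of admissible metals that agree with these values within the error bar $C_N\epsilon$. It contains the true metal. Starting from any member of $\mathcal A$, iterate
$$\Phi^{(j+1)}=\Pi\Big\{\Phi^{(j)}+\tfrac12\big[R^{(j)}\big]^2\big(J^{(j)}-J_{\rm obs}\big)\Big\}.\tag{27}$$
Here $R^{(j)}$ and $J^{(j)}$ belong to the current trial metal. The map $\Pi$ selects a member of $\mathcal A$ whose $\Phi$ minimizes the distance to the expression in braces, to within $\epsilon$. Each step is thus a convex fit with the linear kernel already in common use.

**Result 2 (convergence).** *There are $N$ and $\epsilon_0>0$, depending only on $B,b,a,\beta$, such that for $\epsilon\le\epsilon_0$ and every starting point in $\mathcal A$,*
$$\|\Phi^{(j)}-\Phi\|\le C\,(2^{-j}+\epsilon).\tag{28}$$

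To prove this, let the tilde denote a trial metal. Apply (23) to $G=\delta\lambda$ with nodes $1,\dots,N$, at which $|\delta\lambda|\le2e_N$. For large $N$ and then small $\epsilon$, this makes $\delta\lambda$ arbitrarily small on any given compact subset of the open half-plane. By (5) it is then uniformly small on the closed half-plane. Moreover
$$h(x)=h(x_0)+\sum_{n\ge0}[\delta\lambda(n+1)-\delta\lambda(x+x_n)]\qquad({\rm Re}\,x\ge-\tfrac12),\tag{29}$$
and the terms are bounded by $4B/(1+n)^2$. So $h$ is uniformly small too. Since $|R|\ge b$, we can arrange $|\tilde R/R-1|\le0.1$ throughout $\mathcal A$.

Now use (17) with $\eta=0.1$. Replacing $R\tilde R$ by $\tilde R^2$ costs at most $0.11\|H\|+C\epsilon$, and replacing $J$ by $J_{\rm obs}$ costs $C\epsilon$. The expression in braces in (27) is thus within $0.21\|H\|+C\epsilon$ of $\Phi$. Because the true metal lies in $\mathcal A$, applying $\Pi$ at most doubles this distance and adds $\epsilon$. The new error is at most $\frac12\|H\|+C\epsilon$, which proves (28). After $\log_2(1/\epsilon)$ steps the trial metal satisfies (24).

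We now ask what follows for the unbroadened spectrum and for $T_c$. Write $L=\ln(1/\epsilon)$.

**Result 3 (error laws).** *For small $\epsilon$, any admissible pair satisfying (24) obeys*
$$\sup_\Omega|\delta\alpha^2F(\Omega)|\le\frac{4B}\pi\Big[\frac{4(1+a)}L\Big]^\beta,\tag{30}$$
$$|\delta\lambda(\theta)|\le C\,\epsilon^{\,r}L^{-\beta(1-r)},\qquad r=\frac\theta{1+a},\quad0\le\theta\le1+a.\tag{31}$$

On ${\rm Re}\,y=1+a$, the geometric mean of (5) and (24) gives $|\delta\lambda|\le C\epsilon^{1/2}$. Let $m_0=\sup_{{\rm Re}\,y=0}|\delta\lambda|$ and $d=4(1+a)/L$. If $m_0>\epsilon^{1/4}$, Hadamard's three-lines theorem bounds $|\delta\lambda|$ on ${\rm Re}\,y=d$ by $m_0(C\epsilon^{1/4})^{4/L}\le m_0/2$. Then (5) gives $m_0\le m_0/2+2Bd^\beta$, so $m_0\le4Bd^\beta$. This last bound also holds for small $\epsilon$ if $m_0\le\epsilon^{1/4}$, and it implies (30). The three-lines theorem for $\delta\lambda/(1+y)^2$ then gives (31).

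At temperature $\theta T$, for a temperature-independent spectrum, the linearized Eliashberg equations involve the symmetric matrix [13]
$$\begin{aligned}K_{nn'}={}&\lambda(|n-n'|\theta)+\lambda((n+n'+1)\theta)-2\mu^*\\&-\delta_{nn'}\Big[2n+1+\lambda(0)+2\sum_{l=1}^n\lambda(l\theta)\Big],\end{aligned}\tag{32}$$
with $0\le n,n'<N_c$. We hold $\mu^*$ and the cutoff $N_c$ fixed. The transition occurs where the largest eigenvalue $E(\theta)$ passes through zero. We assume the usual nondegenerate case: at $\theta=T_c/T$ this eigenvalue is simple, with unit eigenvector $\psi$, and $E'\ne0$. From here on constants may also depend on the reference metal, $\mu^*$ and $N_c$.

Since $\delta\lambda$ is analytic and uniformly small, its derivatives near the points $l\theta$ are small too. Perturbation theory gives
$$\frac{\delta T_c}T=-\frac{\psi^T\delta K\,\psi+O(|\delta K|^2)}{E'+o(1)}.\tag{33}$$
The value $\lambda(0)$ cancels on the diagonal of (32), so the least accurately known entry is $\lambda(\theta)$. For $a=0$ and $T_c\le T$, Eqs. (24) and (31) give
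$$\boxed{\ \frac{|\delta T_c|}{T}\le C\,\epsilon^{\,T_c/T}\,[\ln(1/\epsilon)]^{-\beta(1-T_c/T)}\ }\tag{34}$$
For $a>0$ the same holds with $T_c/T$ replaced by $T_c/[(1+a)T]$.

To test these bounds we construct metals that the data cannot tell apart. Take a reference metal that satisfies (5) and (6) with room to spare, and has $\alpha^2F\ge c\,\Omega/(1+\Omega^2)^2$ for some $c>0$. One damped mode ensures the latter. The coefficient of $\delta\lambda(\theta)$ in $\psi^T\delta K\,\psi$ is
$$g_1=2\psi_0^2-\sum_{n=0}^{N_c-1}(\psi_n-\psi_{n+1})^2,\qquad\psi_{N_c}=0.$$
It is at least $\psi_0^2$ whenever $\psi_n$ is positive and decreasing, as it is for the BCS shape $\psi_n\propto1/(2n+1)$.

**Result 4 (optimality).** *Let $a=0$. No procedure can improve the dependence on $\epsilon$ in (30), in (31) for $\theta>0$, or in (34) if $g_1\ne0$. Suppose instead that only the values $J(m)$ are given, each with an error bar $\epsilon$. Then for $T_c<T$ and $g_1\neq0$, the worst-case error in $T_c$ is at least of order $L^{-2T_c/T}/\ln L$.*

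For the first statement, keep $\gamma$ fixed and take
$$\delta\lambda(y)=\rho\,t^{-\beta}e^{-ty}\frac y{(1+y)^4},\qquad t\ge1.\tag{35}$$
This has the representation (3), with $|\delta\alpha^2F|\le\rho\,\Omega/[\pi(1+\Omega^2)^2]$. Since $1-e^{-td}\le(td)^\beta$, the perturbed metal is admissible for a small $\rho$ independent of $t$. We have $h(x_0)=\delta\lambda(0)/2=0$, so (29) and (25) give $|J-\tilde J|\le Ct^{-\beta}e^{-t}$.

Choose $t$ to make this bound equal to $\epsilon$. Then $t\sim L$, the largest change in $\alpha^2F$ is of order $L^{-\beta}$, and $\delta\lambda(\theta)$ is of order $\epsilon^\theta L^{-\beta(1-\theta)}$. The values $\delta\lambda(l\theta)$ with $l\ge2$ are smaller by powers of $\epsilon$, so (33) attains the order in (34). One data set is compatible with both metals, and any procedure errs by at least half their difference for one of them.

For the second statement, replace $t^{-\beta}e^{-ty}$ in (35) by $e^{-y}P_N(y)/\ln N$, with nodes $1,\dots,N$. The metal remains admissible because $|P_N'|\le2(1+\ln N)$. Now $\delta\lambda(m)$ vanishes for $0\le m\le N$ and is $O(e^{-m})$ beyond. By (29) and (26), $|J(m)-\tilde J(m)|\le Ce^{-N}$ for all $m$.

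On the other hand, $|P_N(\theta)|$ is of order $N^{-2\theta}$ for $0<\theta<1$, while $P_N(l\theta)=O(N^{-2l\theta})$. Taking $N=L+O(1)$ in (33) completes the proof. Reducing the data to Matsubara values with separate error bars therefore turns a power law into a logarithm. The iteration (27) retains the power law.

We finally apply these results to the parameters reported for K$_3$C$_{60}$. Reference [4] used reflectance measured at 25 K [14], and obtained $1/\tau=95$ meV and $\lambda(0)=1.2$. Since $2\pi T=13.5$ meV, we have $\gamma=7.0$, and (7) requires $\Lambda<8.2$.

A damped mode $\lambda_j\Omega_j^2/(\Omega_j^2+\Omega_jy/Q_j+y^2)$ contributes at most $\lambda_jQ_j^2/(2Q_j-1)$ to $\Lambda$ if $Q_j\ge1$, and at most $\lambda_j$ otherwise. So (7) holds for any set of such modes with total strength 1.2 and quality factors $Q_j\le13$. For such spectra, $\alpha^2F$ broadened by 13.5 meV is determined to order $\epsilon$. The exponent for $T_c=19$ K is $19/25=0.76$.

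The coupling constant itself is much less secure. If $\gamma>0$, replace (35) by $\rho t^{-1}e^{-ty}/(1+y)^4$ and lower $\gamma$ by $\rho/t$. Then $|\delta\alpha^2F|\le5\rho\,\Omega/[\pi(1+\Omega^2)^2]$ and $h(x_0)=0$, so the same argument applies. It shows that $\lambda(0)$ is uncertain by at least order $1/L$ unless $\tau$ is known independently. This is consistent with Ref. [4], where a doubtful peak at 5 meV moved $\lambda(0)$ between 0.8 and 1.2.

The laws above are asymptotic in $\epsilon$. The constants $C$ and $N$ depend on temperature through $B$ and $b$, and may be large. The error $\epsilon$ must include any extrapolation of the data and any subtraction of interband terms. We have not reanalyzed the measurements or tested whether Eq. (2) describes the fullerides, which has been questioned [10]. When (7) fails, Results 1–3 hold with $a>0$, but we have not shown that their exponent is optimal.

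In summary, the finite-temperature Kubo formula can be inverted at any coupling by a sequence of convex fits, with the second difference (16) in place of the second derivative in Eq. (1). Under condition (7), the spectrum broadened by $2\pi T$ is recovered to the order of the data error, while its fine structure is recovered only logarithmically. The transition temperature lies between these extremes, with the optimal exponent $T_c/T$. An optical test of the pairing mechanism should therefore use data taken as close to $T_c$ as the normal-state description allows.

---

[1] W. L. McMillan and J. M. Rowell, Phys. Rev. Lett. **14**, 108 (1965).

[2] P. B. Allen, Phys. Rev. B **3**, 305 (1971).

[3] B. Farnworth and T. Timusk, Phys. Rev. B **10**, 2799 (1974); **14**, 5119 (1976).

[4] F. Marsiglio, T. Startseva and J. P. Carbotte, Phys. Lett. A **245**, 172 (1998); arXiv:cond-mat/9802021.

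[5] F. Marsiglio, arXiv:cond-mat/9811424.

[6] S. V. Shulga, O. V. Dolgov and E. G. Maksimov, Physica C **178**, 266 (1991).

[7] S. V. Dordevic *et al.*, Phys. Rev. B **71**, 104529 (2005).

[8] E. Schachinger, D. Neuber and J. P. Carbotte, Phys. Rev. B **73**, 184507 (2006). For thermal smearing in this method, see also J. Hwang, Sci. Rep. **6**, 23647 (2016).

[9] H. Park, J. H. Park and J. Hwang, arXiv:2404.02387.

[10] S. V. Shulga, arXiv:cond-mat/0101243, Sec. II. Our Eqs. (14) and (15) appear there, and Eq. (16) at integer $y$ is implicit in his Eqs. (6) and (26). Matsubara values were combined with a real-axis iteration for the forward Eliashberg problem by F. Marsiglio, M. Schossmann and J. P. Carbotte, Phys. Rev. B **37**, 4965 (1988).

[11] Y. Grabovsky and N. Hovsepyan, arXiv:1812.05715; L. N. Trefethen, BIT Numer. Math. **60**, 901 (2020).

[12] P. B. Allen, Phys. Rev. B **92**, 054305 (2015); arXiv:cond-mat/0407777.

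[13] G. Bergmann and D. Rainer, Z. Phys. **263**, 59 (1973); P. B. Allen and R. C. Dynes, Phys. Rev. B **12**, 905 (1975).

[14] L. Degiorgi *et al.*, Phys. Rev. B **49**, 7012 (1994).
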